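\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}

\title{Revisiting Olsen's multifractal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lower bounds for the Hausdorff and packing dimensions of level sets of local H\"older exponents are given at every point~$q$. They require neither differentiability, nor positivity of a critical measure, nor equality of Olsen's functions $b$ and~$B$, and they are optimal for every pair $(b,B)$. We also determine all the triples $(b,B,\tau)$ which come from a compactly supported measure on~$\R^d$. Each of them comes from a measure for which the Hausdorff and packing dimensions of all nonempty level sets are given by the Legendre transforms of $b$ and~$B$.
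\end{abstract}

\maketitle

\section{Introduction}

Olsen's formalism~\cite{olsen} attaches to a measure three functions $b\le B\le\tau$. The Legendre transforms $b^*$ and $B^*$ bound from above the Hausdorff and packing dimensions of the level sets $X(\alpha)$ of the local H\"older exponent. Both bounds are attained at $\alpha=-B'(q)$ when the multifractal Hausdorff measure $\HH^{q,B(q)}$ is nonzero \cite{bn,bbh}, a hypothesis which forces $b(q)=B(q)$. Ben Nasr and Peyri\`ere~\cite{bp} gave a new proof of this theorem and a packing dimension estimate which applies when $b(q)<B(q)$. They also showed, for a measure with $b\ne B$, that the two dimensions equal $b^*$ and $B^*$ on a range of exponents. Shen \cite{shen1,shen2} found further examples among multinomial measures. Barral's solution of the inverse problem for $L^q$-spectra~\cite{barral} yields a large family of them, with $b$ convex and $B=\tau$. In general, however, $b$ is not convex.

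In this work we determine which functions can occur and what they imply about the level sets. Theorem~\ref{lower} gives lower bounds at every~$q$ for every measure. It contains Theorem~6 and Proposition~8 of~\cite{bp}, and turns the former into an equivalence. Theorem~\ref{char} shows that a few elementary inequalities characterize the triples $(b,B,\tau)$, infinite values included, and that for each triple the two Legendre bounds are attained on the largest possible range. Theorem~\ref{optimal} shows that our lower bounds are attained as well, again for each triple. In the last section the characterization is extended to several measures, for finite-valued functions.

\section{Notations and definitions}

Let $\mathbb X$ be a metric space with the \emph{Besicovitch property}: for some integer~$\kappa$, every family of balls with bounded radii has $\kappa$ countable subfamilies, each made of disjoint balls, which together cover all the centers. The space $\R^d$ is an example. Balls $\ball(x,r)$ are open.

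We fix a nonempty set $S\subset\mathbb X$ and a function $\mu$, with values in $(0,\infty)$, on the balls centered in~$S$. When $\mu$ is a measure, $S$ is its support. We agree that $0\cdot\infty=0$ and $\dim\emptyset=\sup\emptyset=-\infty$.

\subsection*{Multifractal measures and Olsen's functions}
Put
$$W_{q,t}(x,r)=\mu\bigl(\ball(x,r)\bigr)^q\,r^t .$$
For $E\subset S$, consider the sums $\sum_j W_{q,t}(x_j,r_j)$ with $x_j\in E$ and $r_j\le\delta$. Their infimum over the covers of $E$ is $\overline{\HH}{}^{q,t}_\delta(E)$, and their supremum over the disjoint families is $\overline{\PP}{}^{q,t}_\delta(E)$. The limits as $\delta\to0$ are $\overline{\HH}{}^{q,t}(E)$ and $\overline{\PP}{}^{q,t}(E)$. Then
$$\HH^{q,t}(E)=\sup_{F\subset E}\overline{\HH}{}^{q,t}(F),\qquad
\PP^{q,t}(E)=\inf\Bigl\{\sum\overline{\PP}{}^{q,t}(E_j)\ ;\ E\subset\bigcup E_j\Bigr\}$$
are outer measures. The values of $t$ at which $\HH^{q,t}(E)$, $\PP^{q,t}(E)$ and $\overline{\PP}{}^{q,t}(E)$ jump from $\infty$ to $0$ are $b_E(q)$, $B_E(q)$ and $\tau_E(q)$. The subscript is dropped when $E=S$.

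We use the following standard facts \cite{olsen,peyriere,bp}. One has $b\le B\le\tau$, and $B$ and $\tau$ are convex. The quantities $b_E(q)$ and $B_E(q)$ are monotone and countably stable in~$E$. Lastly, $b_E(0)=\dim_HE$ and $B_E(0)=\dim_PE$.

We call $E$ \emph{$(q,t)$-thin} if it is a countable union of sets $E_n$ with $b_{E_n}(q)<t$, and \emph{$(q,t)$-thick} otherwise. Thus
$$b_E(q)>t\ \Longrightarrow\ \HH^{q,t}(E)>0\ \Longrightarrow\ E\text{ is $(q,t)$-thick}\ \Longrightarrow\ b_E(q)\ge t.$$

\subsection*{Level sets and slopes}
Let $a(x,r)=\log\mu(\ball(x,r))/\log r$, with lower and upper limits $\underline a(x)$ and $\overline a(x)$ as $r\to0$. For real $\alpha\le\beta$ put
$$X(\alpha,\beta)=\{x\in S\ ;\ \alpha\le\underline a(x)\le\overline a(x)\le\beta\},\qquad X(\alpha)=X(\alpha,\alpha).$$
For a function $\psi$, put $\psi^*(\alpha)=\inf_q(q\alpha+\psi(q))$ and, for $(q,t)\in\R^2$,
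$$R_\psi(q,t)=\sup_{p>q}\frac{t-\psi(p)}{p-q},\qquad L_\psi(q,t)=\inf_{p<q}\frac{t-\psi(p)}{p-q}.$$
The argument $(q,t)$ will often be omitted. Finally, define
$$H(q,t)=\begin{cases}(t+qR_B)^+&\text{if }q\ge0,\\ (t+qL_B)^+&\text{if }q<0,\end{cases}\qquad
P(q,t)=\begin{cases}(t+qR_b)^+&\text{if }q\ge0,\\ (t+qL_b)^+&\text{if }q<0.\end{cases}$$

\section{Results}

We begin by isolating the covering arguments of \cite{olsen,olsen2,bp}.

\begin{lemma}\label{compare}
Let $E\subset S$, and consider the inequality
\begin{equation}\label{ineq}
W_{q,t}(x,r)\le W_{p,s}(x,r).
\end{equation}
\begin{enumerate}
\item[a)] Suppose that, for each $x\in E$, it holds for all small~$r$. Then $b_E(p)<s$ implies $b_E(q)\le t$, and $B_E(p)<s$ implies $B_E(q)\le t$.
\item[b)] Suppose that, for each $x\in E$, it holds for arbitrarily small~$r$. Then $B_E(p)<s$ implies $b_E(q)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
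a) Let $E_n$ be the set of $x\in E$ at which \eqref{ineq} holds for all $r\le1/n$. Then $E=\bigcup E_n$, $\HH^{q,t}(E_n)\le\HH^{p,s}(E)$, and $\PP^{q,t}(E_n)\le\PP^{p,s}(E)$.

b) Write $E=\bigcup E_j$ with $\sum\overline{\PP}{}^{p,s}(E_j)<1$. Any $F\subset E_j$ is covered by $\kappa$ disjoint families of balls which are centered in $F$, have radii at most $\delta$, and satisfy \eqref{ineq}. Hence $\overline{\HH}{}^{q,t}_\delta(F)\le\kappa\overline{\PP}{}^{p,s}_\delta(E_j)$. It follows that $\HH^{q,t}(E_j)\le\kappa\overline{\PP}{}^{p,s}(E_j)$ and $\HH^{q,t}(E)\le\kappa$.
\end{proof}

If $\varepsilon\ge0$ and $E\subset X(\alpha-\varepsilon,\alpha+\varepsilon)$, part a) gives
\begin{equation}\label{shift}
\dim_HE-|q|\varepsilon\le b_E(q)+q\alpha\le\dim_HE+|q|\varepsilon,
\end{equation}
and the same with $B_E$ and $\dim_P$. In particular one recovers Olsen's bounds
\begin{equation}\label{upper}
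\dim_HX(\alpha)\le b^*(\alpha),\qquad\dim_PX(\alpha)\le B^*(\alpha).
\end{equation}

\begin{theorem}\label{lower}
Let $(q,t)\in\R^2$ and
$$Y=\{x\in S\ ;\ R_B\le\underline a(x)\le L_b\ \text{ and }\ R_b\le\overline a(x)\le L_B\}.$$
Then $S\setminus Y$ is $(q,t)$-thin. If $S$ is $(q,t)$-thick, and in particular whenever $t<b(q)$, one has
$$\dim_HY\ge H(q,t)\qquad\text{and}\qquad\dim_PY\ge P(q,t).$$
\end{theorem}

\begin{proof}
Take $t'<t$, $p\ne q$, $s\in\R$, and put $\gamma=(t'-s)/(p-q)$. For $r<1$, the inequality $W_{q,t'}\le W_{p,s}$ means $a(x,r)\le\gamma$ if $p>q$, and $a(x,r)\ge\gamma$ if $p<q$.

Let $p>q$. By Lemma~\ref{compare}, the set $\{\underline a<\gamma\}$ is thin if $s>B(p)$, and $\{\overline a<\gamma\}$ is thin if $s>b(p)$. The suprema of the numbers $\gamma$ so obtained are $R_B$ and $R_b$ respectively. Taking countable unions, we see that $\{\underline a<R_B\}$ and $\{\overline a<R_b\}$ are thin. The choice $p<q$ shows in the same way that $\{\overline a>L_B\}$ and $\{\underline a>L_b\}$ are thin.

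Now let $S$ be thick. Then $Y$ is thick, so $Y\neq\emptyset$ and $b_Y(q)\ge t$. This settles the case $q=0$. Let $q>0$ and suppose that $\dim_HY<s<t'+qR_B$ for some $s$ and some $t'<t$. At each point of $Y$ one has $W_{q,t'}\le W_{0,s}$ for all small~$r$. So $b_Y(q)\le t'$ by Lemma~\ref{compare}a, a contradiction. If $\dim_PY<s<t'+qR_b$, the same inequality holds for arbitrarily small $r$, and Lemma~\ref{compare}b gives the contradiction. For $q<0$, use $\overline a\le L_B$ and $\underline a\le L_b$ instead.
\end{proof}

For $t=b(q)$ this improves \cite[Proposition~8]{bp}: the hypothesis is weaker, the set is smaller, and the Dini derivatives of $b$ are replaced by the extreme slopes of its chords. For $t=B(q)$ one has $R_B=-B'_r(q)$ and $L_B=-B'_l(q)$, and \cite[Theorem~6]{bp} takes the following form.

\begin{corollary}\label{equiv}
Suppose that $B$ is finite near $q$ and differentiable at~$q$, and let $\alpha=-B'(q)$.
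\begin{enumerate}
\item[a)] The set $S$ is $(q,B(q))$-thick if and only if $X(\alpha)$ is not a countable union of sets of Hausdorff dimension less than $B^*(\alpha)$. In this case
$$\dim_HX(\alpha)=\dim_PX(\alpha)=B^*(\alpha).$$
\item[b)] One has $b(q)=B(q)$ if and only if $\lim_{\varepsilon\searrow0}\dim_HX(\alpha-\varepsilon,\alpha+\varepsilon)=B^*(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $B^*(\alpha)=B(q)+q\alpha$. By Theorem~\ref{lower}, $S\setminus X(\alpha)$ is $(q,B(q))$-thin, so a) follows from \eqref{shift} and \eqref{upper}.

Let $X_\varepsilon=X(\alpha-\varepsilon,\alpha+\varepsilon)$. If $t<B(q)$ is close enough to $B(q)$, then $R_B>\alpha-\varepsilon$ and $L_B<\alpha+\varepsilon$, whence $b_{S\setminus X_\varepsilon}(q)\le t$. So $b(q)=B(q)$ if and only if $b_{X_\varepsilon}(q)=B(q)$ for all $\varepsilon>0$. Apply \eqref{shift}.
\end{proof}

Thickness is strictly weaker than positivity. Bhouri and Selmi \cite[Theorem~1.8]{bs} show that $\HH^{q,B(q)}$ vanishes for $q<0$ for a biased Bernoulli measure on $[0,1]$. Yet $X(\alpha)$ then carries another Bernoulli measure, of dimension $B^*(\alpha)$.

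\medskip
We turn to the constraints on Olsen's functions. A triple $(b,B,\tau)$ of nonincreasing functions from $\R$ to $(-\infty,+\infty]$ is called \emph{admissible} (in dimension~$d$) if
\begin{enumerate}
\item[(A1)] $b\le B\le\tau$, $\ \tau(0)\le d$, and $b(1)=\tau(1)=0$;
\item[(A2)] each of the three functions satisfies $\psi(\lambda q)\le\lambda\psi(q)$ for all $q$ and all $\lambda\ge1$;
\item[(A3)] $B$ and $\tau$ are convex and, for all $p,p'$ and $0<\theta<1$,
$$b\bigl(\theta p+(1-\theta)p'\bigr)\le\theta B(p)+(1-\theta)\,b(p').$$
\end{enumerate}
The last inequality goes back to Olsen~\cite{olsen}, at least for doubling measures.

\begin{proposition}\label{necessary}
If $\mu$ is a compactly supported probability measure on $\R^d$, then $(b,B,\tau)$ is admissible and $S$ is $(1,0)$-thick.
\end{proposition}

\begin{proof}
The functions are nonincreasing because $\mu\le1$, and $\tau(0)$ is the upper box dimension of~$S$. The bounds $\HH^{1,0}(S)\ge1\ge\overline{\PP}{}^{1,0}(S)$ give the rest of (A1) and the thickness. Property (A2) follows from $W_{\lambda q,\lambda t}=W_{q,t}^\lambda$ and $\sum c_j^\lambda\le(\sum c_j)^\lambda$.

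Let $s>B(p)$, $s'>b(p')$ and $(q,t)=\theta(p,s)+(1-\theta)(p',s')$. Then $W_{q,t}\le\max(W_{p,s},W_{p',s'})$. So, at each point, either $W_{q,t}\le W_{p,s}$ for arbitrarily small $r$, or $W_{q,t}\le W_{p',s'}$ for all small~$r$. Lemma~\ref{compare} gives $b(q)\le t$, which proves (A3). With $p=0$ and $q=1$, this also shows that $b(p')>-\infty$ for $p'>1$.
\end{proof}

\section{A family of examples}

In this section an admissible triple $(b,B,\tau)$ is given. The Olsen functions of the measures we construct are written $b_S$, $B_S$ and $\tau_S$.

\subsection*{Lines}
A \emph{line} is an element $\ell=(\alpha,h)$ of the compact space
$$\Delta=\{(\alpha,h)\in[0,\infty]\times[0,d]\ ;\ h\le\alpha\}.$$
We call $\alpha$ its \emph{exponent} and write $\ell(q)=h-q\alpha$. For each $q$, the map $\ell\mapsto\ell(q)$ is continuous from $\Delta$ to $[-\infty,\infty]$. So the sets
$$T_\psi=\{\ell\in\Delta\ ;\ \ell\le\psi\}\qquad\text{and}\qquad C(q,t)=\{\ell\in T_B\ ;\ \ell(q)\ge t\}$$
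are compact. By (A1), an affine function $\ell\le B$ belongs to $T_B$ as soon as $\ell(0)\ge0$. A nonempty compact set $F\subset T_B$ is called \emph{low} if $\min_{\ell\in F}\ell(p)\le b(p)$ for all~$p$.

\begin{lemma}\label{lines}
Let $q$ and $t$ be real numbers with $t\le b(q)$.
\begin{enumerate}
\item[a)] The set $C(q,t)$ is low.
\item[b)] One has $B=\max_{\ell\in T_B}\ell$ and $\tau=\max_{\ell\in T_\tau}\ell$.
\item[c)] If $\psi\in\{b,B\}$, $\gamma\in\R$ and $\psi^*(\gamma)>-\infty$, then $0\le\psi^*(\gamma)\le\min(\gamma,d)$.
\item[d)] The exponents of the elements of $C(q,t)$ form the interval $[R_B,L_B]$, and this interval contains $R_b$ and $L_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Given $p$ with $b(p)<\infty$, we must find $\ell\in C(q,t)$ with $\ell(p)\le b(p)$. Let $\Gamma\subset\R^2$ be the convex hull of the epigraph of $B$ and the point $(p,b(p))$. By (A1) and (A3), $\Gamma$ lies on or above the graph of~$b$. By (A2), the segment $\Sigma$ joining $(0,0)$ to $(q,t)$ lies on or below this graph. So $\Sigma$ misses the interior of $\Gamma$, which is nonempty, and some straight line separates $\Sigma$ from $\Gamma$ in the wide sense.

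If this straight line is not vertical, it is the graph of the required~$\ell$. Suppose that it is vertical. Since $\Sigma$ contains the origin and $B$ is finite on $[0,\infty)$, it is the vertical axis. Then $q\le0\le p$ and $B=\infty$ on $(-\infty,0)$, so $\ell=(\infty,b(0))$ is suitable.

b) Apply a) to the admissible triples $(B,B,B)$ and $(\tau,\tau,\tau)$.

c) By (A2), $\psi^*(\gamma)\le\lambda(p\gamma+\psi(p))$ for all $p$ and all $\lambda\ge1$. Hence $p\gamma+\psi(p)\ge0$. The upper bounds come from $p=1$ and $p=0$.

d) The inequality $b\le B$ gives $R_B\le R_b$ and $L_b\le L_B$, while (A3) gives $R_b\le L_B$ and $R_B\le L_b$. Letting $p\to\infty$ shows that $R_B\ge0$. A real $\gamma$ lies in $[R_B,L_B]$ if and only if $B^*(\gamma)\ge t+q\gamma$. By c), this means that $\gamma$ is the exponent of an element of $C(q,t)$. Finally, by (A2), $L_B=\infty$ if and only if $q\le0$ and $B=\infty$ on $(-\infty,0)$. This is also the condition for $C(q,t)$ to contain a line of infinite exponent.
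\end{proof}

\subsection*{Labelled Cantor sets}
As in Barral's construction~\cite{barral}, each cube will contain several families of subcubes of prescribed number and mass, one of which is able to carry the whole mass. As in \cite{bbh,bp}, the parameters will change along rapidly growing blocks of generations.

The \emph{blocks} are $I_1=\{1\}$ and $I_k=\{n\ ;\ (k-1)!<n\le k!\}$ for $k\ge2$. Let $k(n)$ be the index of the block containing~$n$; note that $k(n)^2=o(n)$. Suppose that each word $w\in\{0,1,2\}^n$, $n\ge1$, has been given a line $\ell_w=(\alpha_w,h_w)$ such that
\begin{equation}\label{hyp}
\alpha_w\le d+k(n),\qquad\text{and}\qquad\alpha_w=h_w\ \text{ if $w$ ends with }0.
\end{equation}

Put $\sigma_n=n(n+1)/2$ and $r_n=6^{-n}2^{-\sigma_n}$. The cube of generation $0$ is $[0,1]^d$, labelled by the empty word. A cube of generation $n-1$ contains $3^d2^{nd}$ closed cubes of side $r_n$ at mutual distances at least~$r_n$. If its label is $w$, then for each letter $e$ we select $N_{we}=\lceil2^{nh_{we}}\rceil$ of these cubes, distinct for distinct letters, and label them~$we$. They are the cubes of generation~$n$. The limit set $S$ is the disjoint union of the compact sets $S_\omega$, $\omega\in\{0,1,2\}^{\mathbb N}$, where $S_\omega$ consists of the points whose successive labels are the prefixes $\omega|n$.

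Define a probability measure $\mu$ with support $S$ by giving a cube labelled $we$ the proportion $2^{-n\alpha_{we}}/Z_w$ of the mass of its parent. By \eqref{hyp},
$$Z_w=\sum_eN_{we}2^{-n\alpha_{we}}\in[1,6].$$
Define $\nu$ likewise with the proportions $1/(3N_{we})$. Let $\nu_\omega$ be the probability measure on $S_\omega$ which gives equal masses to the cubes labelled $\omega|n$. Finally, for $w$ of length $n$, put
$$\bar\ell_w=\frac1{\sigma_n}\sum_{i=1}^ni\,\ell_{w|i},$$
and let $K(\omega)\subset\Delta$ be the set of cluster points of $(\bar\ell_{\omega|n})_n$.

\begin{lemma}\label{cantor}
\begin{enumerate}
\item[a)] On $S_\omega$, the functions $\underline a$ and $\overline a$ are equal to the least and the greatest exponent in $K(\omega)$.
\item[b)] Let $U$ be open and let $\Omega$ be a set of words $\omega$ such that $S_\omega$ meets~$U$. Then $E=U\cap\bigcup_{\omega\in\Omega}S_\omega$ satisfies
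$$b_E(q)=\sup_{\omega\in\Omega}\min_{\ell\in K(\omega)}\ell(q),\qquad B_E(q)=\sup_{\omega\in\Omega}\max_{\ell\in K(\omega)}\ell(q).$$
Moreover, $S$ is $(q,t)$-thick if $t\le\min_{K(\omega)}\ell(q)$ for some~$\omega$.
\item[c)] One has $\tau_S(q)=\limsup_n\max_{|w|=n}\bar\ell_w(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in S_\omega$ and $r_{n+1}<r\le r_n$ with $n$ large, and write $\bar\ell_{\omega|n}=(\bar\alpha,\bar h)$. The set $S\cap\ball(x,r)$ lies in the cube of generation $n$ containing $x$, and $\ball(x,r)$ contains the one of generation $n+2$. Hence, with $\varrho=\nu$ or $\varrho=\nu_\omega$,
$$-\log_2\mu(\ball(x,r))=\sigma_n\bar\alpha+O(nk(n)),\qquad-\log_2\varrho(\ball(x,r))=\sigma_n\bar h+O(n).$$
Since $-\log_2r=\sigma_n+O(n)$, we obtain a) and
\begin{equation}\label{key}
W_{q,t}(x,r)=\varrho\bigl(\ball(x,r)\bigr)\,r^{\,t-\bar\ell_{\omega|n}(q)+O(k(n)/n)},
\end{equation}
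with a constant depending only on $d$ and~$q$.

For the upper bounds, let $t$ exceed the right-hand side of the formula to be proved, and consider the inequality $W_{q,t}(x,r)\le\nu(\ball(x,r))$. In the case of $b_E$, it holds at each point of $E$ for arbitrarily small $r$, so $\HH^{q,t}(E)\le\kappa$ by the Besicovitch property. In the case of $B_E$, it holds at each point for all small $r$, so $E$ is a countable union of sets on which $\overline{\PP}{}^{q,t}\le1$. In the case of $\tau_S$, it holds for small $r$ uniformly on $S$, so $\overline{\PP}{}^{q,t}(S)\le1$.

For the lower bounds, regard $\nu_\omega$ as an outer measure and consider the inequality $W_{q,t}(x,r)\ge\nu_\omega(\ball(x,r))$ on~$S_\omega$. If $t<\min_{K(\omega)}\ell(q)$, it holds uniformly for small $r$, so $\HH^{q,t}\ge\nu_\omega$. If $t<\max_{K(\omega)}\ell(q)$, it holds uniformly for infinitely many radii~$r_n$. The Besicovitch property then gives $\overline{\PP}{}^{q,t}\ge\nu_\omega/\kappa$ on all sets, whence $\PP^{q,t}\ge\nu_\omega/\kappa$. As $\nu_\omega(E)>0$ for $\omega\in\Omega$, the formulas in b) follow. So does the thickness, since in any countable cover of $S$ some set has positive $\nu_\omega$-measure. Lastly, let $t$ be less than the right-hand side of c). For infinitely many $n$ the inequality holds with $r=r_n$ and some $\omega$ depending on $n$, so $\overline{\PP}{}^{q,t}(S)\ge1/\kappa$.
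\end{proof}

\subsection*{Choice of the lines}
A sequence $(z_k)$ in a compact metrizable space $F$ \emph{fills} $F$ if every nonempty open subset of $F$ contains, for all large $g$, a term $z_k$ with $g<k\le2g$. To get one, take a dense sequence $(\zeta_v)_{v\ge0}$ and put $z_k=\zeta_v$, where $2^v$ is the largest power of $2$ dividing~$k$.

Let $(y_k)$ fill $T_\tau$. The remaining data are a low set $F\subset C(1,0)$, a sequence $(\delta_k)$ filling $F$, and lines $z(j,k,i)\in T_B$ for $j,i\ge0$ and $k\ge1$.

Let $w$ be a word with length in~$I_k$. Let $g$ be the index of the last block in which $w$ has a~$0$, with $g=1$ if there is none. We attach to $w$
\begin{enumerate}
\item[(R1)] the line $y_k$, if $w$ has no $0$ and its first $2$ lies in $I_{k-1}$;
\item[(R2)] otherwise, the line $\delta_k$, if $k\le2g$;
\item[(R3)] otherwise, the line $z(j,k-2g,i)$, where $j$ and $i$ are the numbers of $2$'s of $w$ in $I_{g+1}$ and in $I_{k-1}$.
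\end{enumerate}
We get $\ell_w$ by lowering the exponent of this line to $d+k$ if it exceeds that value. A word ending with $0$ falls under (R2), and $\alpha=h$ on $C(1,0)$. So \eqref{hyp} holds.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[a)] One has $B_S\le B$ and $\tau_S=\tau$.
\item[b)] If $\omega$ has infinitely many $0$'s, then $K(\omega)\supset F$.
\item[c)] Otherwise $\omega$ has a \emph{type} $(j,(i_k))$, in the following sense: the exponent and each function $\ell\mapsto\ell(q)$ have the same minimum and the same maximum on $K(\omega)$ as on the cluster set of $(z(j,k,i_k))_k$.
\item[d)] If $U$ is open and meets $S$, every type with $i_k\le k$ is the type of some $\omega$ such that $S_\omega$ meets~$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lowering the exponents does not change cluster points in~$\Delta$. If $\varphi$ is the exponent or the value at $q$, then by averaging
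\begin{equation}\label{cesaro}
\liminf_n\varphi(\ell_{\omega|n})\le\min_{K(\omega)}\varphi\le\max_{K(\omega)}\varphi\le\limsup_n\varphi(\ell_{\omega|n}).
\end{equation}
Also, \eqref{hyp} and the bound $\sigma_{(k-1)!}/\sigma_{k!}\le2/k^2$ show that
\begin{equation}\label{block}
\bar\ell_{\omega|k!}=\ell_{\omega|k!}+O(1/k)\quad\text{if $\ell_{\omega|n}$ is constant for }n\in I_k.
\end{equation}

a) Along a given $\omega$, rule (R1) applies in at most one block. So $B_S\le B$ by \eqref{cesaro} and Lemma~\ref{cantor}b. Every cluster point of the lines $\ell_w$, as $|w|\to\infty$, lies in~$T_\tau$. Hence $\limsup_n\max_{|w|=n}\ell_w(q)\le\tau(q)$, and $\tau_S\le\tau$ by averaging. Conversely, for each $k\ge2$ there is a word along which (R1) applies throughout~$I_k$. So $\tau_S\ge\tau$ by \eqref{block} and Lemmas \ref{lines}b and~\ref{cantor}c.

b) A $0$ in $I_g$ forces (R2) throughout the blocks $I_k$ with $g<k\le2g$. Use \eqref{block} and the filling property.

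c) Here $g$ and $j$ are eventually constant, and a single line $z(j,k,i_k)$ is used throughout $I_{2g+k}$ for large~$k$. Use \eqref{cesaro} and \eqref{block}.

d) The set $U$ contains a cube of the construction. Extend its label so that the last $0$ lies in a block $I_g$, with $g\ge2$ and $\#I_{g+1}\ge j$. Then put $j$ letters $2$ in $I_{g+1}$, and $i_k$ letters $2$ in $I_{2g+k-1}$ for each $k\ge1$.
\end{proof}

\subsection*{All the possible functions}

\begin{theorem}\label{char}
A triple $(b,B,\tau)$ consists of the Olsen functions of a compactly supported probability measure $\mu$ on $\R^d$ if and only if it is admissible. In this case $\mu$ can be chosen so that, for every open set $U$ meeting $S$, one has $b_{U\cap S}=b$, $B_{U\cap S}=B$, and
$$\dim_H\bigl(U\cap X(\alpha)\bigr)=b^*(\alpha),\qquad\dim_P\bigl(U\cap X(\alpha)\bigr)=B^*(\alpha)$$
for every real $\alpha$ with $b^*(\alpha)>-\infty$. If $b^*(D)=D$, one may also require that $\mu(X(D))=1$.
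\end{theorem}

By \eqref{upper}, $X(\alpha)$ is always empty when $b^*(\alpha)=-\infty$, so the range of exponents is the largest possible.

\begin{proof}
Necessity is Proposition~\ref{necessary}. For the converse take $F=C(1,0)$, or $F=\{(D,D)\}$ if $D$ is given. Let $(F_j)_{j\ge1}$ enumerate $T_B$ and the sets $C(q,t)$ with $q,t$ rational and $t<b(q)$. All these sets are low. For $j\ge1$, let $z(j,k,i)$ be independent of $i$ and fill $F_j$ as $k$ varies.

Let $J=\{b^*>-\infty\}$. If $J$ is empty, put $z(0,k,i)=z(1,k,i)$. Otherwise choose $\gamma_i\in J$, $i\ge0$, such that the points $(\gamma_i,b^*(\gamma_i),B^*(\gamma_i))$ are dense in the graph of $(b^*,B^*)$ over $J$, and put
$$z(0,k,i)=\begin{cases}(\gamma_i,b^*(\gamma_i))&\text{if $k$ is even},\\(\gamma_i,B^*(\gamma_i))&\text{if $k$ is odd}.\end{cases}$$
By Lemma~\ref{lines}c these lines lie in $T_b$ and $T_B$ respectively. So the cluster set attached to any type is low, and Lemmas \ref{cantor} and~\ref{rules} give $b_S\le b$, $B_S\le B$ and $\tau_S=\tau$.

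The type attached to $T_B$ gives $B_{U\cap S}\ge B$. The types attached to the sets $C(q,t)$ give $b_{U\cap S}\ge b$ at rational points. Now $b$ is right continuous at every $q\ne0$. Indeed, for $0<\theta<1$, one has $b(\theta q)\ge\theta b(q)$, which settles the case $q<0$, and $b(q)\le(1-\theta)B(0)+\theta b(q/\theta)$, which settles the case $q>0$. Since $b_{U\cap S}$ is nonincreasing, we get $b_{U\cap S}=b$.

Given $\alpha\in J$, choose $i_k\le k$ such that $(\gamma_{i_k},b^*(\gamma_{i_k}),B^*(\gamma_{i_k}))$ tends to $(\alpha,b^*(\alpha),B^*(\alpha))$. Take $\omega$ of type $(0,(i_k))$ such that $S_\omega$ meets~$U$. By Lemma~\ref{cantor}, $S_\omega\subset X(\alpha)$, and $U\cap S_\omega$ has Hausdorff dimension $b^*(\alpha)$ and packing dimension $B^*(\alpha)$. The reverse inequalities are \eqref{upper}.

Finally, under $\mu$ each letter is $0$ with conditional probability at least~$1/6$. By the Borel--Cantelli lemma, almost surely every late block contains a $0$, so that only (R2) applies from some point on. If $F=\{(D,D)\}$, this gives $\mu(X(D))=1$.
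\end{proof}

For the pair $(b,B)$ of \cite[Section~4]{bp}, we thus obtain a measure which also satisfies the packing formula at the exponents excluded there. Like that example, ours can often be made doubling.

\begin{proposition}
If $\tau$ is finite and $\tau(0)<d$, the measure in Theorem~\ref{char} can be chosen so that $\mu(\ball(x,2r))/\mu(\ball(x,r))$ is bounded for $x\in S$ and $r>0$.
\end{proposition}

\begin{proof}
The exponents in $T_\tau$ are at most $\tau(-1)$. Fix an integer $N$ with $2^{N\tau(0)+1}+1\le2^{(N-1)d}$. A \emph{step} replaces a cube by at most $2^{(N-1)d}$ subcubes, $2^N$ times smaller and separated by at least their side. We now pass from generation $n-1$ to generation $n$ in steps $s=0,\dots,n$.

Step $0$ replaces a cube labelled $w$ by three cubes of equal mass, which \emph{follow} $\ell_{w0}$, $\ell_{w1}$ and $\ell_{w2}$. At step $s\ge1$, for a cube following $(\alpha,h)$, put $u=\lfloor sNh\rfloor-\lfloor(s-1)Nh\rfloor$, and define $v$ likewise with $\alpha-h$ in place of~$h$. The cube gets $2^u$ children, which follow the same line and share equally the fraction $2^{-v}$ of its mass. If $v>0$, one extra child takes the remaining mass and follows $\ell_{w0}$, for which $v$ is always~$0$.

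The cubes which have followed $\ell_{we}$ throughout are labelled~$we$. Those which left it at step $s$ are labelled $w0_{e,s}$. Here $0_{e,s}$ is a new letter, counted as a $0$ afterwards, and we put
$$\ell_{w0_{e,s}}=\frac sn\,\ell_{we}+\Bigl(1-\frac sn\Bigr)\ell_{w0}.$$
Each label $w'$ extending $w$ is then carried by $2^{Nnh_{w'}+O(1)}$ subcubes, of relative mass $2^{-Nn\alpha_{w'}+O(1)}$ and relative size $2^{-N(n+1)}$. There are at most $2n+3$ such labels, among which we share $\nu$ equally. So \eqref{key} holds with error $O(\log n/n)$, and Lemma~\ref{cantor} follows as before. The sets $T_B$ and $T_\tau$ are convex, and no new letter occurs while (R2) is forced. So the proofs of Lemma~\ref{rules} and Theorem~\ref{char} are unchanged.

At every step the mass ratio of a child to its parent is bounded below. As the contraction ratio is fixed and the cubes are separated, $\mu$ is doubling.
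\end{proof}

We do not determine which triples with $\tau(0)=d$ come from doubling measures.

\subsection*{Optimality of the lower bounds}
Let $Q\ni1$ be a countable set on which $b$ is finite. Let $\mathcal M$ be the class of compactly supported probability measures on $\R^d$ with Olsen functions $(b,B,\tau)$ whose support is $(q,b(q))$-thick for all $q\in Q$. For $Q=\{1\}$ the last condition is automatic.

Fix real numbers $\alpha\le\beta$. Among the pairs $(q,t)$ with $t<b(q)$ and the pairs $(q,b(q))$ with $q\in Q$, let $G$ be the set of those for which $[R_B,L_B]\subset[\alpha,\beta]$. By Theorem~\ref{lower}, every $\mu\in\mathcal M$ satisfies
\begin{equation}\label{best}
\dim_HX(\alpha,\beta)\ge\sup_GH,\qquad\dim_PX(\alpha,\beta)\ge\sup_GP.
\end{equation}

We leave aside the trivial case where $B^*=-\infty$ outside $[\alpha,\beta]$. In that case $X(\alpha,\beta)=S$, because every cluster value $\gamma\in[0,\infty]$ of $a(x,r)$ satisfies $-q\gamma\le B_{\{x\}}(q)\le B(q)$ for all~$q$.

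\begin{theorem}\label{optimal}
Suppose that $B^*(\gamma)>-\infty$ for some real $\gamma\notin[\alpha,\beta]$. Then some $\mu\in\mathcal M$ gives equality in both parts of \eqref{best}; in particular $X(\alpha,\beta)=\emptyset$ if $G=\emptyset$. If $B$ is finite, one may also require that $\HH^{q,b(q)}(S)>0$ for all $q\in Q$ with $b(q)<B(q)$.
\end{theorem}

\begin{proof}
Put $C'(q,t)=\{\ell\in C(q,t)\ ;\ \ell(0)\le P(q,t)\}$ if $(q,t)\in G$, and $C'(q,t)=C(q,t)$ otherwise.

Let $(q,t)\in G$. By Lemma~\ref{lines}c,d, the set $C'(q,t)$ contains a line with $\ell(0)=H(q,t)$, namely the one with exponent $R_B$ if $q\ge0$, and $L_B$ if $q<0$. We claim that $C'(q,t)$ is low. Given $p$, let $m(u)=t-c(u-q)$, where
$$c=\begin{cases}R_b&\text{if }q\ge0,\ p\ge q,\\R_B&\text{if }q\ge0,\ p<q,\end{cases}\qquad
c=\begin{cases}L_B&\text{if }q<0,\ p\ge q,\\L_b&\text{if }q<0,\ p<q.\end{cases}$$
Lemma~\ref{lines}d shows that $m\le B$, $m(p)\le b(p)$ and $m(0)\le P(q,t)$. By Lemma~\ref{lines}a there is $\ell\in C(q,t)$ with $\ell(p)\le b(p)$, and its exponent is finite. Either $\ell\in C'(q,t)$, or some convex combination of $\ell$ and $m$ takes the value $P(q,t)$ at~$0$. This combination lies in $C'(q,t)$ and is at most $b(p)$ at~$p$. The claim follows.

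Take $F=C'(1,0)$. Let $(F_j)_{j\ge0}$ enumerate $T_B$, the sets $C'(q,t)$ with $q,t$ rational and $t<b(q)$, and the sets $C'(q,b(q))$ with $q\in Q$. Let $z(j,k,i)$ be independent of $i$ and fill $F_j$, except that the first term $z(j,1,i)$ is replaced by $(\gamma,0)\in T_B$. As in the proof of Theorem~\ref{char}, $\mu$ has the prescribed Olsen functions. By Lemma~\ref{cantor}b, $\mu\in\mathcal M$.

The set $X(\alpha,\beta)$ is a union of sets~$S_\omega$. By Lemma~\ref{cantor}b it is enough to find, for each of these $\omega$, a pair $(q,t)\in G$ such that
$$\min_{K(\omega)}\ell(0)\le H(q,t)\qquad\text{and}\qquad\max_{K(\omega)}\ell(0)\le P(q,t).$$
If $\omega$ has a type with index $j$, the exponents in $F_j$ lie in $[\alpha,\beta]$. So $F_j\ne T_B$ and, by Lemma~\ref{lines}d, $F_j=C'(q,t)$ with $(q,t)\in G$. This pair is suitable.

If $\omega$ has infinitely many $0$'s, then $K(\omega)\supset F$. So $(1,0)\in G$, and the first inequality holds for this pair. Rule (R3) applies with $k-2g\ge2$ only finitely often. Otherwise $(\gamma,0)$ would be used throughout infinitely many blocks $I_{2g+1}$, and would belong to $K(\omega)$ by \eqref{block}. Hence the cluster points of $(\ell_{\omega|n})$ lie in $F\cup\{(\gamma,0)\}$, and \eqref{cesaro} gives the second inequality.

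For the last assertion, let $F_j=C'(q,b(q))$ with $q\in Q$ and $\eta=B(q)-b(q)>0$. Pick $\zeta\in T_B$ with $\zeta(q)=B(q)$. For $k\ge2$, replace $z(j,k,i)$ by $(1-\frac1k)z(j,k,i)+\frac1k\zeta$. As $T_B$ is convex and bounded, this changes nothing above. If $\omega$ has a type with index $j$, we now have
$$\bar\ell_{\omega|n}(q)\ge b(q)+\eta/k(n)-O(n^{-2}).$$
Since $k(n)^2=o(n)$, \eqref{key} gives $W_{q,b(q)}(x,r)\ge\nu_\omega(\ball(x,r))$ on $S_\omega$ for small~$r$. Thus $\HH^{q,b(q)}(S)\ge1$.
\end{proof}

\begin{corollary}
Let $B$ be finite and not affine, and let $\alpha\in\R$. Then $X(\alpha)$ is nonempty for all $\mu\in\mathcal M$ if and only if there is $q\in Q$ such that $b(q)=B(q)$ and $B'(q)$ exists and equals $-\alpha$.
\end{corollary}

\begin{proof}
The concave function $B^*$ is finite on a nondegenerate interval, so Theorem~\ref{optimal} applies with $\beta=\alpha$. If $t<B(q)$, the interval $[R_B,L_B]=\{c\ ;\ B^*(c)-qc\ge t\}$ is nondegenerate too, because $B^*(c)-qc$ has maximum $B(q)$. If $t=B(q)$, it is $[-B'_r(q),-B'_l(q)]$. So the stated condition means that $G\ne\emptyset$.
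\end{proof}

In particular, for the pair $(b,B)$ of \cite[Section~4]{bp} and any $q\notin\{0,1\}$, there is a measure with $\HH^{q,b(q)}(S)>0$ and $X(-b'(q))=\emptyset$. So one cannot replace $B$ by $b$ in \cite[Theorem~6]{bp}.

\section{The vector case}

Let $\mu_1,\dots,\mu_m$ be probability measures on $\R^d$ with the same compact support~$S$. As in \cite{peyriere,bp}, put
$$W_{q,t}(x,r)=r^t\prod_{l=1}^m\mu_l\bigl(\ball(x,r)\bigr)^{q_l}\qquad(q\in\R^m).$$
This defines $b$, $B$ and $\tau$ on~$\R^m$. The exponents $a(x,r)$ and $\alpha$ are now vectors, and $q\alpha$ is a scalar product. Let $\mathbf e_1,\dots,\mathbf e_m$ be the canonical basis.

\begin{theorem}
Three functions $b,B,\tau:\R^m\to\R$ are the Olsen functions of such a family if and only if they satisfy {\rm(A2)}, {\rm(A3)} and
$$b\le B\le\tau,\qquad\tau(0)\le d,\qquad b(\mathbf e_l)=\tau(\mathbf e_l)=0\quad(1\le l\le m).$$
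The family can then be chosen so that $\dim_HX(\alpha)=b^*(\alpha)$ and $\dim_PX(\alpha)=B^*(\alpha)$ whenever $b^*(\alpha)>-\infty$.
\end{theorem}

\begin{proof}
Lemma~\ref{compare}, the bounds \eqref{upper} and Proposition~\ref{necessary} have the same proofs for vector~$q$. This gives necessity.

Lines are now the affine functions $\ell(q)=h-q\alpha$ with $h\ge0$ and $\ell\le\tau$. They satisfy $h\le d$ and $h\le\alpha_l\le\tau(-\mathbf e_l)$. So they form a compact set, and no exponent needs to be lowered. Lemma~\ref{lines}a,b hold with the same proof, since a hyperplane separating $\Sigma$ from $\Gamma$ cannot be vertical when $B$ is finite. As before, $b^*$ and $B^*$ are nonnegative where they are finite. Lemma~\ref{lines}a also gives $b(q)-b(p)\le\ell(q)-\ell(p)$ for some line $\ell$, so $b$ is Lipschitz.

Use the alphabet $\{0_1,\dots,0_m,1,2\}$, in which every $0_l$ counts as a~$0$, and replace the constants $3$ and $6$ by $m+2$ and $2m+4$. Let $(\delta^1_k,\dots,\delta^m_k)_k$ fill the product $\prod_lC(\mathbf e_l,0)$. In (R2), use $\delta_k^l$ if $w$ ends with $0_l$, and $\delta^1_k$ if $w$ ends with $1$ or~$2$. Define $\mu_l$ from the $l$th coordinates of the exponents. Thanks to the letter $0_l$, its normalizing constants lie in $[1,2m+4]$. Hence Lemma~\ref{cantor} and parts a), c), d) of Lemma~\ref{rules} hold, exponents being read coordinatewise.

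Part b) of Lemma~\ref{rules} is replaced by the following argument. Let $\omega$ have infinitely many zeros, and fix $q$ and $\varepsilon>0$. Each $C(\mathbf e_l,0)$ is low, and our sequence fills their product. So there are arbitrarily late blocks $I_k$ throughout which (R2) applies and for which $\delta^l_k(q)<b(q)+\varepsilon$ for all $l$ at once. Averaging up to the end of these blocks gives $\min_{K(\omega)}\ell(q)\le b(q)$.

Now choose $z(j,k,i)$ as in Theorem~\ref{char}. We get $B_S=B$, $\tau_S=\tau$ and $b_S\le b$, with equality at rational points. By Lemma~\ref{cantor}b, $b_S$ is Lipschitz, so $b_S=b$. The types $(0,(i_k))$ give the dimensions of the sets $X(\alpha)$ as before.
\end{proof}

\end{document}
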